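\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Divf}{\underline{\mathrm{Div}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sX}{\mathcal{X}}
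\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Prj}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}

\begin{document}

\centerline{\LARGE{The differential Albanese of a projective variety}}
\vspace{15pt}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{15pt}

\begin{abstract}
Let $X$ be an integral projective variety, possibly singular, over a differentially closed field of characteristic 0 with finitely many commuting derivations. We determine all homomorphisms from the Chow group of 0-cycles of degree 0 to commutative algebraic groups that can be expressed by the coordinates of points and their derivatives of any order. There is a universal one, and its image is a differential algebraic group. For a smooth constant variety it consists of the Albanese map and Mumford's traces of forms, and it is onto the group of all closed values.

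The construction rests on an extension of the Albanese of Esnault, Srinivas and Viehweg, and of its dual 1-motive, to flat projective schemes over Artin rings.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Albanese variety is the largest quotient of the Chow group $\CH_0(X)^0$ of 0-cycles of degree 0 that is an algebraic group. For singular projective $X$, with the Chow group of Levine and Weibel \cite{LW}, it is due to Esnault, Srinivas and Viehweg \cite{ESV}. Russell \cite{Ru} computed its dual 1-motive in characteristic 0.

By Mumford \cite{Mu} and Roitman \cite{Ro}, the Albanese map has a very large kernel when a smooth complex $X$ carries a holomorphic form of degree at least 2. Their proofs differentiate a cycle with respect to parameters. So do the later infinitesimal invariants \cite{Vo,EP,GG}, and so do Manin's homomorphisms on abelian varieties \cite{Ma,Bu}. One may ask whether derivatives of higher order give further invariants of rational equivalence, and whether all such invariants are governed by one group, as the algebraic ones are by the Albanese. We answer both questions.

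Let $K$ be a differentially closed field of characteristic 0 with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$, $m\geq1$. Let $H$ be a commutative algebraic group over $K$, and fix $x_0\in X_{\mathrm{reg}}(K)$. We call a homomorphism $\varphi:\CH_0(X)^0\to H(K)$ \emph{$\Delta$-regular} if the map $x\mapsto\varphi([x]-[x_0])$ on $X_{\mathrm{reg}}(K)$ is definable, that is, if its graph is given by a finite Boolean combination of algebraic differential equations.

\begin{theorem}\label{main}
Let $X$ be an integral projective variety over $K$. There are a Kolchin closed subgroup $\Alb^\Delta(X)$ of a commutative algebraic group and a surjective $\Delta$-regular homomorphism
\[ \alb^\Delta:\CH_0(X)^0\lra\Alb^\Delta(X) \]
through which every $\Delta$-regular homomorphism factors by a unique definable homomorphism. For some $N$, every element of $\Alb^\Delta(X)$ is the image of a cycle $[x_1]+\dots+[x_{2N}]-2N[x_0]$.
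\end{theorem}

Suppose that $X=X_0\otimes_{k_0}K$, with $X_0$ smooth over the field of constants $k_0$. Let $C^p$ be the group of forms $\sum a_I\,\dd t_I$ of degree $p$, $a_I\in K$, that are closed for the differential $\sum\dd t_i\wedge\delta_i$. The Mumford invariant of a point $x$ is
\[ \mu_p(x):\HH^0(X_0,\Omega^p)\lra C^p,\qquad
\alpha\longmapsto\sum_{i_1<\dots<i_p}\alpha_x(\delta_{i_1}x,\dots,\delta_{i_p}x)\,\dd t_{i_1}\wedge\dots\wedge\dd t_{i_p}. \]

\begin{theorem}\label{smooth}
Let $X$ be smooth, projective and connected over $K$.
\begin{itemize}
\item[(a)] If $\HH^0(X,\Omega^p_{X/K})=0$ for $2\leq p\leq m$, then $\Alb^\Delta(X)=\Alb(X)(K)$. In particular this holds for every $X$ when $m=1$.
\item[(b)] If $X=X_0\otimes_{k_0}K$, then $(\alb,\mu_2,\dots,\mu_m)$ induces an isomorphism
\[ \Alb^\Delta(X)\;\cong\;\Alb(X)(K)\times\prod_{p=2}^m\Hom_{k_0}\big(\HH^0(X_0,\Omega^p),C^p\big). \]
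\end{itemize}
\end{theorem}

Thus on a constant variety Mumford's method cannot be improved by taking more derivatives, and his invariants satisfy a Jacobi inversion theorem.

Both theorems are deduced from a statement about ordinary algebraic groups, which also describes the invariants of singular and non-constant varieties. Let $k$ be algebraically closed of characteristic 0 and let $A$ be a finite dimensional local $k$-algebra. Let $\sX$ be flat and projective over $A$, with integral special fibre $X$ of dimension $d$. The sections of the smooth locus of $\sX$ are the points of a $k$-variety $J$. They generate a Chow group $\CH_0(\sX)$ (Definition \ref{chow}).

\begin{theorem}\label{artin}
Among the morphisms from $J$ to commutative algebraic groups that factor through $\CH_0(\sX)$ there is a universal one, $\alb:J\to\Alb(\sX)$, and
\[ \Lie\Alb(\sX)=\HH^d\big(\sX,\Omega^{d-1}_{\sX/k}\big)\big/\dd\,\HH^d\big(\sX,\Omega^{d-2}_{\sX/k}\big). \]
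The group $\Alb(\sX)$ is an extension of $\Alb(X)$ by a vector group. Its dual 1-motive is $[\sF\to\Pic^0_{\Xt}]$, where $\Xt$ is a resolution of $X$ and $\sF$ is the enlargement of Russell's formal group $\Divf^0_{\Xt/X}$ described in Proposition \ref{dual}.
\end{theorem}

For $A=k$ this is the content of \cite{ESV} and \cite{Ru}. The use of closed 1-forms and duality in that case comes from \cite{ESV}. Their integration to maps into algebraic groups comes from \cite{FW}, and the characterization of regular forms by traces from \cite{HP}. Cohomology groups like the one above, with differentials over $\mathbb{Q}$, appear as formal tangent spaces of Chow groups in \cite{Bl,GG}. In an equivariant setting, Rovinsky \cite{Rov} showed that among tensor fields only alternating forms give invariants of rational equivalence. The new step here is Theorem \ref{converse}, which classifies invariants without any assumption on their shape or order. Its algebraic part is an analogue over $A$ of the theorem that null Lagrangians are sums of minors \cite{BCO}.

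We do not determine the kernel of $\alb^\Delta$. Theorem \ref{smooth}(a) is the analogue for $\Alb^\Delta$ of the conjectures of Bloch and Beilinson on the Albanese kernel, but it does not prove them. A proof of Bloch's conjecture for surfaces with $p_g=0$ has been announced in \cite{OAI}; it is not used here.

\subsection{Leitfaden}

\textbf{Section \ref{sec:cycles}} introduces $J$ and $\CH_0(\sX)$ and proves a moving lemma.

\textbf{Section \ref{sec:forms}} attaches a 1-form on $J$ to every functional on $\HH^d(\sX,\Omega^{d-1})$, and shows that every form with vanishing traces arises in this way. A trace can stay regular at a simple ramification point only if the derivative of the form is a differential operator of order at most one on $A$, with skew symbol. This condition can be integrated.

\textbf{Section \ref{sec:alb}} constructs $\Alb(\sX)$ and its dual, and computes it in the smooth case.

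\textbf{Section \ref{sec:diff}} applies this to the Taylor expansions of a variety over $K$. The resulting groups are generated by a number of points that does not depend on the order of the expansion. This forces the images of the Chow group to stabilize.

\subsection{Notations and Conventions}

In Sections \ref{sec:cycles}--\ref{sec:alb} we keep $k$, $A$, $\sX$, $X$ as above, with $d\geq1$. The maximal ideal of $A$ is $\fm$. Differentials are over $k$ unless a base is shown, and $\dd_A$ is the differential of $\Omega^\bullet_A$. The $k$-dual of $M$ is $M^\vee$, so $\Hom_A(M,A^\vee)=M^\vee$. Algebraic groups are commutative, and $\Lie(G)^\vee$ is the space of invariant 1-forms on $G$.

We put $U=X_{\mathrm{reg}}$. The open subscheme $\sU\subset\sX$ with the same points is smooth over $A$. We fix an ample $\sO(1)$ on $\sX$ such that $\sO_X(n)$ is very ample and has no higher cohomology for $n\geq1$. Then $S_n=\HH^0(\sX,\sO(n))$ is a free $A$-module with reduction $\HH^0(X,\sO(n))$.

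The dualizing sheaf $\omega_\sX$ is defined by $\Hom(-,\omega_\sX)=\HH^d(\sX,-)^\vee$. Its sections are determined on dense open sets and extend across closed sets of codimension at least 2. On $\sU$ it equals $\Omega^d_{\sU/A}\otimes_AA^\vee$. We use the usual compatibilities of traces, residues and adjunction \cite{Ha}; their signs play no role.

\section{Zero-Cycles over an Artin Ring}\label{sec:cycles}

\subsection{The Variety of Sections}

For a smooth quasi-projective $A$-scheme $\sV$ with special fibre $V$, let $J(\sV)$ be its Weil restriction to $k$, so that $J(\sV)(k)=\sV(A)$. If $\sV'\to\sV$ is \'etale, then $J(\sV')=J(\sV)\times_VV'$. We put $J=J(\sU)$.

A \emph{chart} is an affine open $\sV\subset\sU$ with an \'etale map $(y_1,\dots,y_d):\sV\to\Aff^d_A$. It identifies $\sV$ with $V\times\Spec A$ and $J(\sV)$ with $V\times\fm^d$. Hence $J$ is smooth and irreducible, and $J\to U$ is a Zariski locally trivial bundle of affine spaces. A section $x$ has coordinates $x_j=y_j(x)\in A$. The tangent space $T_xJ=x^*T_{\sU/A}$ is a free $A$-module with basis $e_j=\partial/\partial y_j$. For $b\in A$ let $\partial_{j,b}$ be the vector field $be_j$ on $J(\sV)$. These vector fields commute.

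\subsection{Chow Group of Sections}

\begin{definition}\label{chow}
An \emph{admissible curve} is an $A$-morphism $\gamma:\sC\to\sX$ such that
\begin{itemize}
\item[(a)] $\sC$ is flat and projective over $A$, with reduced special fibre of pure dimension 1;
\item[(b)] $\sC^\circ=\gamma^{-1}(\sU)$ is dense in $\sC$ and smooth over $A$;
\item[(c)] $\gamma$ is a regular closed immersion over a neighbourhood of $\sX\setminus\sU$.
\end{itemize}
A \emph{pencil} is an admissible curve with a finite $A$-morphism $f:\sC\to\Prj^1_A$. A point $a\in\Prj^1(A)$ is \emph{good} if $f^{-1}(a)$ lies in $\sC^\circ$ and is \'etale over $A$, hence a disjoint union of sections.

The group $\CH_0(\sX)$ is the free abelian group on $\sU(A)$ modulo the cycles $\gamma_*\big(f^{-1}(a)-f^{-1}(b)\big)$, for all pencils and all good $a,b$. Its part of degree 0 is $\CH_0(\sX)^0$.
\end{definition}

The good points form a dense open subset $P_f\subset J(\Prj^1_A)$, over which $J(\sC^\circ)$ is finite \'etale.

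\begin{lemma}
For $A=k$ the group $\CH_0(X)$ is the Levine--Weibel Chow group, as defined in \cite[Section 3.1]{Ru}.
\end{lemma}

\begin{proof}
The one-dimensional part of the image of an admissible curve is a Cartier curve, and the norm of $(f-a)/(f-b)$ is a unit at its points outside $U$. So our relations hold in the Levine--Weibel group.

Conversely, normalizing a Cartier curve over $U$ gives an admissible curve $C$. Let $L$ be very ample on $C$. Two reduced members of $|L|$ supported in $C^\circ$ have the same class $c(L)$ in our group, because each spans a pencil with a general third member. General members of two such systems are disjoint, so $c$ is additive and extends to $\Pic C$. For $x\in C^\circ$, choosing $L$ and $L(x)$ very ample shows that $c(\sO(x))=[\gamma(x)]$. Hence principal divisors supported in $C^\circ$ have class 0.
\end{proof}

\subsection{Complete Intersections}

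General sections $s_2,\dots,s_d$ of any positive degrees cut out an admissible curve $\VV(s_2,\dots,s_d)$. Indeed, its special fibre is smooth in $U$ by Bertini and meets $X\setminus U$ in finitely many points. It avoids the locus where $X$ is not Cohen--Macaulay, which has codimension at least 2. The equations thus form a regular sequence on $X$, which gives flatness, reducedness of the special fibre, and (c).

For $\bn=(n_1,\dots,n_d)$ regard $S_\bn=\prod S_{n_i}$ as an affine space over $k$. Let $S^\circ_\bn$ be the dense open set of those $s$ for which $\VV(s)$ lies in $\sU$ and is \'etale over $A$. The variety
\[ I_\bn=\{(s,x)\in S_\bn\times J\mid s(x)=0\} \]
is a vector bundle over $J$, and it is finite \'etale over $S_\bn^\circ$.

\begin{lemma}\label{moving}
\begin{itemize}
\item[(a)] The class of $\VV(s)$ in $\CH_0(\sX)$ is constant on a dense open subset of $S_\bn$.
\item[(b)] Let $J'\subset J$ be dense and open, and let $x\in J(k)$. For general $s$ the cycle $\VV(s)$ is supported in $J'$. A general $s$ vanishing at $x$ lies in $S^\circ_\bn$, and $\VV(s)-[x]$ is supported in $J'$.
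\end{itemize}
\end{lemma}

\begin{proof}
(a) For a general pair $(s,s')$, replace $s_i$ by $s'_i$ one index at a time. Consecutive cycles are good fibres of $s_i/s'_i$ on the curve cut out by the other equations. Any two general points of $S_\bn$ have a common such partner $s'$.

(b) The first assertion holds because $I_\bn$ is irreducible. Let $S_x\subset S_\bn$ be the subspace vanishing at $x$. It meets $S_\bn^\circ$ by Bertini. Consider the pairs $(s,x')\in I_\bn$ with $s\in S_x$ such that $x'$ and $x$ have different reductions. They form a vector bundle over an open subset of $J$, of total dimension $\dim S_x$. The part with $x'\notin J'$ has smaller dimension, so it does not dominate $S_x$.
\end{proof}

\section{Trace-Free Forms}\label{sec:forms}

\subsection{Forms Attached to Cohomology}

For $q\geq1$ put
\[ \sW^q=\mathcal{H}om(\Omega^{d-q}_\sX,\omega_\sX),\qquad W^q=\Gamma(\sX,\sW^q)=\HH^d(\sX,\Omega_\sX^{d-q})^\vee. \]
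The conormal module $N_x$ of a section $x$ lies in $x^*\Omega^1_\sX$ and maps isomorphically to $x^*\Omega^1_{\sU/A}$. Restrict a local section $\eta$ of $\sW^q$ to $\bigwedge^{d-q}N_x$. This gives an element of
\[ \Hom_A\Big(\bigwedge\nolimits^{d-q}N_x,\;\bigwedge\nolimits^dN_x\otimes A^\vee\Big)=\Hom_A\Big(\bigwedge\nolimits_A^qT_xJ,\;A^\vee\Big). \]
Evaluation at $1\in A$ loses no information and turns it into a $q$-form $[\eta]$ on $J$.

In a chart, $N_x$ has the basis $\dd y_j-\dd_Ax_j$, and $\Omega^{d-q}_\sV=\bigoplus_p\Omega^p_A\otimes_A\Omega^{d-q-p}_{\sV/A}$. Expanding the wedge products, we find that the $A^\vee$-valued form takes on $(e_{i_1},\dots,e_{i_q})$ the value
\begin{equation}\label{local}
\sum_{p\geq0}\;\sum_{j_1<\dots<j_p}a_{i_1\dots i_qj_1\dots j_p}(x)\,\big(\dd_Ax_{j_1}\wedge\dots\wedge\dd_Ax_{j_p}\big).
\end{equation}
The coefficients lie in $\sO(\sV)\otimes_A\Hom_A(\Omega^p_A,A^\vee)$ and are alternating in all $q+p$ indices. Up to sign they are the components of $\eta$, so every alternating family of coefficients occurs.

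\begin{lemma}\label{inj}
The map $\eta\mapsto[\eta]$ is injective, both on $W^q$ and on sections over open subsets of $\sU$. For $\eta\in W^q$ one has $\dd[\eta]=\pm[\eta\circ\dd]$, where $\dd$ on the right acts on $\HH^d(\sX,\Omega^\bullet_\sX)$.
\end{lemma}

\begin{proof}
It suffices to prove injectivity on a chart. Suppose that $[\eta]=0$ and that the coefficients with fewer than $p$ indices $j$ vanish. Apply $\partial_{j_1,b_1}\cdots\partial_{j_p,b_p}$ to \eqref{local} at a point $x\in V\times0$. There all $\dd_Ax_j$ vanish, so the result is
\[ a_{i_1\dots i_qj_1\dots j_p}(x)(\dd_Ab_1\wedge\dots\wedge\dd_Ab_p). \]
These wedges generate $\Omega_A^p$, so the coefficient is zero. We conclude by induction on $p$.

The universal section in $J(\sV)\times\sX$ is closed, and near it the functions $t_j=y_j-x_j$ are equations for it. The symbol $\dd t_1\wedge\dots\wedge\dd t_d/(t_1\cdots t_d)$ is a local cohomology class killed by $\dd$. Its image in
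\[ \HH^d(J(\sV)\times\sX,\Omega^d)=\bigoplus_q\Gamma(J(\sV),\Omega^q)\otimes_k\HH^d(\sX,\Omega^{d-q}_\sX) \]
therefore has components $c_q$ with $(\dd\otimes1)c_q=\pm(1\otimes\dd)c_{q+1}$. Now $\dd t_j=(\dd y_j-\dd_Ax_j)-\dd_Jx_j$, where $\dd_J$ is the differential along $J$. The residue formula $\Res\big[a\,\dd y_1\cdots\dd y_d/(t_1\cdots t_d)\big]=a(x)$ thus gives $\eta(c_q)=\pm[\eta]$. The second assertion follows.
\end{proof}

\begin{definition}
$\ZZ(\sX)$ is the space of closed forms $[\eta]$ with $\eta\in W^1$.
\end{definition}

Lemma \ref{inj} shows that
\begin{equation}\label{Zdual}
\ZZ(\sX)^\vee=\HH^d(\sX,\Omega^{d-1}_\sX)/\dd\,\HH^d(\sX,\Omega_\sX^{d-2}).
\end{equation}

\subsection{Abel's Theorem}

On a curve, $\sW^1$ is the dualizing sheaf, and only the term $p=0$ occurs in \eqref{local}.

\begin{proposition}\label{abel}
Let $\gamma:\sC\to\sX$ be admissible and let $\eta\in\sW^1(\sU)$.
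\begin{itemize}
\item[(a)] The pull-back of $[\eta]$ to $J(\sC^\circ)$ is $[\eta_\sC]$ for a unique $\eta_\sC\in\omega_\sC(\sC^\circ)$.
\item[(b)] Where $\sC$ is cut out in $\sX$ by a regular sequence $g_2,\dots,g_d$, the adjunction isomorphism $\omega_\sX|_\sC\cong\omega_\sC$ takes $\eta(\dd g_2\wedge\dots\wedge\dd g_d)$ to $\pm\eta_\sC$.
\item[(c)] If $\eta\in W^1$, then for every pencil $f$ the trace of $[\eta_\sC]$ on $P_f$ vanishes.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take a chart of $\sC^\circ$ with coordinate $t$, and put $\gamma_j=\gamma^*y_j$. For $x=\gamma(c)$ we have $\dd_Ax_j=\gamma_j'(c)\,\dd_At(c)+\beta_j(c)$, where $\beta_j$ is a section of $\sO_\sC\otimes_A\Omega_A^1$. The vector $\partial/\partial t$ maps to $\sum\gamma_i'(c)e_i$. In \eqref{local} the terms involving $\dd_At(c)$ cancel, because $\sum_{i,j}\gamma'_i\gamma'_ja_{ij\dots}=0$. What remains is the value at $c$ of a section of $\sO_\sC\otimes_AA^\vee$. The local results glue by Lemma \ref{inj}.

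(b) The curve $\sC$ is Cohen--Macaulay, hence so is $\sX$ along this part of $\sC$, and adjunction applies. At a section $x$ of $\sC^\circ$ the $\dd g_j$ lie in $N_x$. By the definition of $[\eta]$, its $A^\vee$-value on $\partial/\partial t$ is the quotient of $\pm\eta(\dd g_2\wedge\dots\wedge\dd g_d)$ by $\dd t\wedge\dd g_2\wedge\dots\wedge\dd g_d$. This is the claim.

(c) By (b), $\eta_\sC$ extends to a global section of $\omega_\sC$. Then $\Tr_f\eta_\sC$ lies in $\HH^0(\Prj^1_A,\omega)=0$. Where $f$ is \'etale, $\Tr_f$ is the sum over the sheets. So the trace of $[\eta_\sC]$ is $[\Tr_f\eta_\sC]=0$.
\end{proof}

\subsection{The Converse}

\begin{definition}
A rational 1-form on $J$ is \emph{trace-free} if for every $\bn$ its pull-back to $I_\bn$ has trace zero on $S_\bn$.
\end{definition}

\begin{theorem}\label{converse}
Every trace-free rational 1-form $\alpha$ on $J$ equals $[\eta]$ for a unique $\eta\in W^1$.
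\end{theorem}

\begin{proof}
\textbf{Step 1:} The form $\alpha$ is regular.

Let $J'$ be its domain of regularity and let $x\in J(k)$. Choose $s$ vanishing at $x$ as in Lemma \ref{moving}(b). On an \'etale neighbourhood of $s$, the sheets of $I_\bn$ give smooth maps $\xi_\nu$ to $J$ with $\sum\xi_\nu^*\alpha=0$. One of them takes $s$ to $x$, and the others take $s$ into $J'$. So $\alpha$ becomes regular at $x$ after a smooth pull-back, hence is regular at $x$.

It follows that the trace vanishes on all of $S_\bn^\circ$. If $\sC=\VV(s_2,\dots,s_d)$ is admissible and $f=s_1/s_0$ is a pencil, with $s_0,s_1$ having no common zero on $\sC$, then $a\mapsto(s_1-as_0,s_2,\dots,s_d)$ maps a dense open subset of $P_f$ into $S^\circ_\bn$. Therefore the trace of $\alpha|_{J(\sC^\circ)}$ along $f$ vanishes.

\medskip
\textbf{Step 2:} The condition imposed by ramification.

In a chart write $\alpha_x(v)=\sum_iE_i(x)(v_i)$, with morphisms $E_i:J(\sV)\to A^\vee$. Fix $x$ and put $D_{ij}(b)=(\partial_{j,b}E_i)(x)$. We claim that for every $v\in A^d$ with non-zero reduction,
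\begin{equation}\label{linear}
b\longmapsto\sum_{i,j}v_i\,D_{ij}(bv_j)\quad\text{is an $A$-linear map $A\to A^\vee$.}
\end{equation}

Take $s_2,\dots,s_d\in S_2$ general among the sections that vanish at $x$ and whose differential kills $v$. The reduction of this linear system has no base point other than the reduction of $x$. As before, $\sC=\VV(s_2,\dots,s_d)$ is admissible; it passes through $x$ with tangent direction $v$. For $n\gg0$ choose $s_1\in S_n$ whose divisor on $\sC$ is $2x$ plus sections of $\sC^\circ$, with all reductions distinct. Choose $s_0\in S_n$ non-zero at these points, and put $f=s_1/s_0$.

Over an \'etale neighbourhood $\sT$ of the section $0$ of $\Prj^1_A$, the curve splits into copies of $\sT$ and one double cover $\sT'=\{t^2=g\}$. The fibre over $0$ is $2x$ and $\sT'$ is smooth. So $g$ and $t$ are coordinates vanishing on $0$ and on $x$ respectively.

Write the pull-back of $\alpha$ to $J(\sT')$ as $a\mapsto E(t)(a)$. Its sum with its conjugate under $t\mapsto-t$ is minus the contribution of the unramified sheets. This sum is therefore the pull-back of a regular form $a\mapsto F(g)(a)$ on $J(\sT)$:
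\[ E(t)-E(-t)=2t\,F(t^2)\qquad\text{in }A^\vee. \]
Here $t$ varies in the $k$-vector space $A$, formally around $0$. Differentiating at $0$ in the direction $b$ gives $(\partial_bE)(0)=bF(0)$.

On the other hand, let $y_i=\gamma_i(t)$ on $\sT'$. Then $E(t)=\sum\gamma_i'(t)E_i(\gamma(t))$, so
\[ (\partial_bE)(0)=b\sum_i\gamma_i''(0)E_i(x)+\sum_{i,j}\gamma_i'(0)\,D_{ij}\big(b\gamma_j'(0)\big). \]
Since $\gamma'(0)$ is a unit multiple of $v$, this proves \eqref{linear}.

Put $\sigma_{ij}(b)=D_{ij}(b)-bD_{ij}(1)$. The choice $v=e_i$ gives $\sigma_{ii}=0$. The choice $v=e_i+ce_j$ with $i\neq j$ then gives
\[ \sigma_{ij}(bc)=b\,\sigma_{ij}(c)-c\,\sigma_{ji}(b). \]
Setting $c=1$ shows that $\sigma_{ij}=-\sigma_{ji}$, and hence $\sigma_{ij}$ is a derivation. Introduce the operators $L_{j,b}=\partial_{j,b}-b\,\partial_{j,1}$, acting on morphisms from $J(\sV)$ to finite $A$-modules. We have shown that
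\begin{equation}\label{symbol}
L_{j,b}E_i=-L_{i,b}E_j,\qquad L_{j,bc}E_i=b\,L_{j,c}E_i+c\,L_{j,b}E_i.
\end{equation}

\medskip
\textbf{Step 3:} Every solution of \eqref{symbol} has the shape \eqref{local}, with $q=1$.

First, a morphism $F:J(\sV)\to M$ killed by all $L_{j,b}$ has the form $x\mapsto a(x)$ with $a\in\sO(\sV)\otimes_AM$. To see this, let $a$ be the restriction of $F$ to $V\times0$, viewed in $\sO(V)\otimes_kM=\sO(\sV)\otimes_AM$. The difference $F'=F-a(x)$ is killed by the $L_{j,b}$ and vanishes on $V\times0$. The fields $\partial_{j,1}$ are tangent to $V\times0$. Hence all derivatives
\[ \partial_{j_1,b_1}\cdots\partial_{j_n,b_n}F'=b_1\cdots b_n\,\partial_{j_1,1}\cdots\partial_{j_n,1}F' \]
vanish there, and $F'=0$.

The $L_{j,b}$ are $A$-linear and commute with each other. By \eqref{symbol} we can thus write
\[ L_{j_1,b_1}\cdots L_{j_p,b_p}E_i=F_{ij_1\dots j_p}(\dd_Ab_1,\dots,\dd_Ab_p), \]
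where $F_{ij_1\dots j_p}$ is a morphism from $J(\sV)$ to the module of $A$-multilinear maps $(\Omega^1_A)^p\to A^\vee$. It changes sign when $i$ is exchanged with any $j_\nu$, so it is alternating in all its indices. It is unchanged when the pairs $(j_\nu,b_\nu)$ are permuted, so it is alternating in its arguments as well. In particular it vanishes for $p\geq d$.

Let $p$ be maximal such that some $F_{ij_1\dots j_p}$ is non-zero. These functions are killed by all $L_{j,b}$. They are therefore given by an alternating family $a_{ij_1\dots j_p}\in\sO(\sV)\otimes_A\Hom_A(\Omega_A^p,A^\vee)$. Put
\[ E'_i=\sum_{j_1<\dots<j_p}a_{ij_1\dots j_p}(x)(\dd_Ax_{j_1}\wedge\dots\wedge\dd_Ax_{j_p}). \]
The operator $L_{j,b}$ obeys the Leibniz rule for $A$-multilinear expressions. It takes $\dd_Ax_j$ to $\dd_Ab$ and kills $\dd_Ax_l$ for $l\neq j$. So $(E_i')$ satisfies \eqref{symbol} and has the same functions $F$ of order $p$ as $(E_i)$. We subtract it and use induction on $p$.

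Thus $\alpha=[\eta]$ on every chart. By Lemma \ref{inj} these local sections glue to $\eta\in\sW^1(\sU)$. If $X$ is smooth, we are done.

\medskip
\textbf{Step 4:} The section $\eta$ extends to $\sX$.

Let $\sC=\VV(s_2,\dots,s_d)$ be admissible. We show first that $\eta_\sC$ is regular on $\sC$. Let $z\in\sC\setminus\sC^\circ$ and $g\in\sO_{\sC,z}$. Choose $\ell_0\in S_1$ whose zero set on $\sC$ is finite and lies in $\sC^\circ$. For $n\gg0$ there is $s_1\in S_n$ without zeros on that set such that $f=s_1/\ell_0^n$ agrees to high order with $g$ at $z$, and with $0$ at the other points of $\sC\setminus\sC^\circ$. By Step 1 we have $\Tr_f\eta_\sC=0$. With $t$ the coordinate on $\Prj^1_A$, it follows that
\[ \Res_z(g\,\eta_\sC)=\sum_{f(z')\neq\infty}\Res_{z'}(f\,\eta_\sC)=\sum_{a\neq\infty}\Res_a(t\Tr_f\eta_\sC)=0. \]
By local duality the principal part of $\eta_\sC$ at $z$ vanishes.

Now let $\xi$ be a point of codimension 1 outside $\sU$, and let $\ell\in S_1$ be non-zero at $\xi$. For general $s_2,\dots,s_d\in S_1$ put $g_j=s_j/\ell$ and $\rho=\eta(\dd g_2\wedge\dots\wedge\dd g_d)$. The map $g=(g_2,\dots,g_d)$ takes $\xi$ to the generic point of $\Aff^{d-1}_k$. Its fibre over a general $c\in k^{d-1}$ is open in an admissible complete intersection.

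Let $\Spec R\subset\{\ell\neq0\}$ be an affine neighbourhood of $\xi$, and put $M=\Gamma(\Spec R,\omega_\sX)$. Choose $h\in R$, non-zero on $X$, with $h\rho\in M$. Let $M'\subset M/hM$ be the submodule generated by $h\rho$. By the preceding paragraph and Proposition \ref{abel}(b), the map
\[ M'\otimes k(c)\lra(M/hM)\otimes k(c) \]
is zero for general $c$. By generic flatness of $(M/hM)/M'$ over $\Aff^{d-1}_k$, it is also injective for general $c$. So the support of $M'$ does not dominate $\Aff^{d-1}_k$. Hence $M'_\xi=0$, and $\rho$ is regular at $\xi$.

The functions $s/\ell$ with $s\in S_1$ generate the coordinate ring of $\{\ell\neq0\}$ over $k$. So the forms $\dd g_2\wedge\dots\wedge\dd g_d$, for general $s_j$, generate $\Omega^{d-1}_{\sX}$ at $\xi$. Thus $\eta$ extends across all points of codimension 1, and hence to $\sX$.
\end{proof}

\section{Universal Regular Quotient}\label{sec:alb}

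\subsection{Existence and Construction}

Fix $x_0\in J(k)$, and translate all morphisms from $J$ to algebraic groups so that $x_0$ goes to $0$. If the image of $J\to G$ generates $G$, then the sum map $J^n\to G$ is surjective for large $n$. In that case $\Lie(G)^\vee$ embeds into the closed 1-forms on $J$.

Let $U\to B$ be Serre's universal morphism to a semi-abelian variety \cite{Se}. It induces an isomorphism on $\HH^1_\dR$. Let $\sG$ be the directed system of generating morphisms $J\to G_1$ through which $J\to B$ factors. Every morphism $\varphi:J\to H$ factors through one of them, namely through the subgroup generated by $J$ in $B\times H$.

The kernel of $G_1\to B$ is the unipotent part $\mathbb{V}$ of $G_1$. Indeed, $J\to G_1/\mathbb{V}$ is constant on the fibres of $J\to U$, which are affine spaces, so it factors through $B$. Consequently all transition maps in $\sG$ are surjective and have vector groups as kernels.

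\begin{lemma}[cf.\ \cite{FW}]\label{integrate}
Every closed regular 1-form $\alpha$ on $J$ lies in $\Lie(G_1)^\vee$ for some $G_1\in\sG$.
\end{lemma}

\begin{proof}
Let $B_0$ be the abelian quotient of $B$. We have $\HH^1_\dR(J)=\HH^1_\dR(B)$. After subtracting an invariant form on $B$, we may assume that the class of $\alpha$ comes from some $c\in\HH^1_\dR(B_0)$. Put
\[ Q=\ker\big(\HH^1(B_0,\sO)\to\HH^1(J,\sO)\big), \]
and let $\widetilde Q$ be its preimage in $\HH^1_\dR(B_0)$. Since $\alpha$ is a global form, $c\in\widetilde Q$.

Let $G_0$ be the extension of $B_0$ by the vector group $Q^\vee$ defined by $Q\subset\Ext(B_0,\Ga)$. The map $J\to B_0$ lifts to $G_0$. So the map $\Lie(G_0)^\vee\to\HH^1_\dR(G_0)=\HH^1_\dR(B_0)$ has its image in $\widetilde Q$. It is injective, because $\Hom(G_0,\Ga)=0$. Comparing dimensions, its image is $\widetilde Q$. Hence $\alpha$ is the sum of an exact form and the pull-back of an invariant form on $G_0$. It thus comes from a morphism $J\to G_0\times\Ga$.
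\end{proof}

\begin{theorem}\label{universal}
There is a generating morphism $\alb:J\to\Alb(\sX)$ with $\Lie\Alb(\sX)^\vee=\ZZ(\sX)$ such that the following conditions on a rational map $\varphi:J\dra H$ are equivalent:
\begin{itemize}
\item[(i)] up to translation, $\varphi=h\circ\alb$ for a unique homomorphism $h$;
\item[(ii)] $\varphi$ is a morphism and factors through $\CH_0(\sX)$;
\item[(iii)] for every $\bn$, the rational map $s\mapsto\sum_{x\in\VV(s)}\varphi(x)$ on $S_\bn$ is constant;
\item[(iv)] $\varphi$ is a morphism and $\varphi^*\Lie(H)^\vee\subset\ZZ(\sX)$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii) is Lemma \ref{moving}(a).

(iii)$\Rightarrow$(iv). The argument of Step 1 in Theorem \ref{converse}, applied to $\sum\varphi\circ\xi_\nu=\text{const}$, shows that $\varphi$ is a morphism. Pull-backs of invariant forms are closed and trace-free, so they lie in $\ZZ(\sX)$ by that theorem.

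(iv)$\Rightarrow$(ii). For a pencil $f$ let $T_f:P_f\to H$ be the morphism $a\mapsto\sum_{f(c)=a}\varphi(\gamma(c))$. The pull-back under $T_f$ of an invariant form is a trace, and vanishes by Proposition \ref{abel}(c). Since $P_f$ is irreducible, $T_f$ is constant.

By Lemma \ref{integrate} there is $G_1\in\sG$ with $\ZZ(\sX)\subset\Lie(G_1)^\vee$. Form the maps $T_f$ for $J\to G_1$, and let $R$ be the subgroup generated by all differences $T_f(a)-T_f(b)$. It is generated by irreducible constructible sets containing $0$. So it is closed and connected, and is a sum of finitely many of these sets. Therefore the forms in $\ZZ(\sX)$ vanish on $R$. Put $\Alb(\sX)=G_1/R$. Its invariant forms include $\ZZ(\sX)$, and by (ii)$\Rightarrow$(iv) there are no others.

Suppose that $G_1$ is replaced by a larger $G'_1\in\sG$. Then $R'$ maps onto $R$, so the surjection $G_1'/R'\to G_1/R$ has connected kernel. Both groups have dimension $\dim\ZZ(\sX)$, so this map is an isomorphism. A morphism satisfying (ii) factors through some such $G'_1$ and kills $R'$, which proves (i). The implication (i)$\Rightarrow$(ii) holds by construction.
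\end{proof}

\subsection{The Dual 1-Motive}

For $A=k$, the group just constructed is the Albanese $\Alb(X)$ of \cite{ESV}. By \cite[Theorem 0.1]{Ru}, its dual in the sense of Laumon \cite{La} is $[\Divf^0_{\Xt/X}\to\Pic^0_{\Xt}]$. Let $\ZZ_0\subset\ZZ(X)$ be the space of forms coming from the semi-abelian quotient of $\Alb(X)$.

\begin{proposition}\label{dual}
Reduction induces a surjection $\Alb(\sX)\to\Alb(X)$ whose kernel is a vector group. The dual of $\Alb(\sX)$ is $[\sF\to\Pic^0_{\Xt}]$, where $\sF\supset\Divf^0_{\Xt/X}$ is the formal group with
\[ \sF(k)=\Divf^0_{\Xt/X}(k),\qquad\Lie\sF=\ZZ(\sX)/\ZZ_0. \]
On Lie algebras the structure map is, up to sign, induced by
\[ \ZZ(\sX)\lra\HH^1_\dR(J)=\HH^1_\dR(U)\lra\HH^1_\dR(U)/F^1=\HH^1(\Xt,\sO), \]
where $F^1$ is the Hodge filtration.
\end{proposition}

\begin{proof}
The reduction of a pencil is a pencil, which gives the surjection. Let $\mathbb{V}$ be the unipotent part of $G=\Alb(\sX)$. The map $J\to G/\mathbb{V}$ descends to $U$. There it satisfies (iii) of Theorem \ref{universal}, because complete intersections on $X$ lift to $\sX$. So it factors through $\Alb(X)$, and the kernel of the surjection lies in $\mathbb{V}$.

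Thus the two groups have the same semi-abelian quotient. The Cartier dual $\sF$ of the linear part of $G$ therefore has the stated points, and its Lie algebra is $\Lie(\mathbb{V})^\vee=\ZZ(\sX)/\ZZ_0$.

The group $G$ is the fibre product over $\Alb(\Xt)$ of $G/\mathbb{V}$ and an extension $G'$ of $\Alb(\Xt)$ by $\mathbb{V}$. Forms from $G/\mathbb{V}$ are logarithmic, so they lie in $F^1$. Let $\alpha$ be an invariant form on $G'$ restricting to $\dd\chi$ on $\mathbb{V}$, with $\chi$ linear. Let $\sigma_i$ be local sections of $G'\to\Alb(\Xt)$. The class of $\alpha$ is represented by the \v{C}ech cocycle $\big(\sigma_i^*\alpha,\chi(\sigma_i-\sigma_j)\big)$. Its image in $\HH^1(\sO)$ is the class of the push-out $\chi_*G'$, as required.
\end{proof}

Together with Theorem \ref{universal} and \eqref{Zdual}, this proves Theorem \ref{artin}.

\subsection{The Smooth Case}

In this subsection $X$ is smooth and $A=k[t_1,\dots,t_m]/(t)^{r+1}$ with $m,r\geq1$. Give $t_i$ and $\dd t_i$ weight 1. Contraction with the Euler field shows that $\Omega^\bullet_A$ is exact in positive weight.

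\begin{proposition}\label{bound}
If $\HH^0(X,\Omega^p)=0$ for $2\leq p\leq m$, then $\dim\Alb(\sX)\leq\dim A\cdot\dim\Alb(X)$.
\end{proposition}

\begin{proof}
Let $\Phi^p\subset\Omega^\bullet_\sX$ be the ideal generated by $\Omega^p_A$. Let $F^p$ be the image of $\HH^d(\Phi^{p-1}\Omega_\sX^{d-1})$ in $\Lie\Alb(\sX)$. Since $\HH^d$ is right exact, $F^p/F^{p+1}$ is a quotient of
\[ \Omega_A^{p-1}\otimes_A\HH^d(\Omega^{d-p}_{\sX/A}). \]
The second factor has reduction $\HH^0(X,\Omega^p)^\vee$. So $F^1/F^2$ satisfies the stated bound, and $F^2=F^{m+1}$ by Nakayama's lemma. It remains to show that $F^{m+1}=0$.

Choose $h_i\in\HH^d(\Omega_\sX^{d-m-1})$ lifting generators of $\HH^d(\Omega^{d-m-1}_{\sX/A})$. As $\Phi^{m+1}=0$, the space $F^{m+1}$ is spanned by the classes $\theta\wedge h_i$ with $\theta\in\Omega^m_A$ homogeneous. The relative differential vanishes on Hodge cohomology \cite[Th\'eor\`eme 5.5]{De}. Hence $\dd h_i\equiv\sum_j\theta_{ij}\wedge h_j$ modulo classes from $\Phi^2$, with $\theta_{ij}\in\Omega_A^1$. Write $\theta=\dd_A\theta'$, with $\theta'$ of the same weight. Modulo exact classes,
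\[ \theta\wedge h_i\equiv\pm\sum_j(\theta'\wedge\theta_{ij})\wedge h_j. \]
The coefficients on the right have larger weight. Descending induction on the weight gives $F^{m+1}=0$.
\end{proof}

\begin{proposition}\label{product}
If $\sX=X\times\Spec A$, the map $x\mapsto\big(\alb_X\circ x,\,(\beta\mapsto x^*\beta)\big)$ induces an isomorphism
\[ \Alb(\sX)\;\cong\;J\big(\Alb(X)\times\Spec A\big)\times\prod_{p\geq2}\Hom_k\big(\HH^0(X,\Omega^p),\dd_A\Omega_A^{p-1}\big). \]
\end{proposition}

\begin{proof}
By the K\"unneth formula and the vanishing of $\dd$ on the Hodge cohomology of $X$,
\[ \Lie\Alb(\sX)=\bigoplus_{p\geq1}\HH^0(X,\Omega^p)^\vee\otimes_k\Omega_A^{p-1}/\dd_A\Omega_A^{p-2}. \]
For $p\geq2$ the differential identifies the last factor with $\dd_A\Omega_A^{p-1}$. So both groups have the same dimension.

Global forms $\beta$ on $X$ are closed. By Cartan's formula, the derivative of $x\mapsto x^*\beta$ in the direction $v$ is $\dd_A(x^*\iota_v\beta)$. The invariant forms of the right hand group therefore pull back to the sums of the forms
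\[ v\longmapsto\lambda(x^*\iota_v\beta),\qquad\beta\in\HH^0(X,\Omega^p),\quad\lambda\in(\Omega_A^{p-1}/\dd_A\Omega_A^{p-2})^\vee,\quad p\geq1. \]
These have the shape \eqref{local}, with coefficients $\beta_{ij_1\dots j_{p-1}}\otimes\lambda$. By Lemma \ref{inj} the pull-back is injective, with image in $\ZZ(\sX)$. Theorem \ref{universal} now gives a homomorphism, and it is an isogeny. Its kernel lies in a vector group by Proposition \ref{dual}, so it is trivial.
\end{proof}

\section{The Differential Albanese}\label{sec:diff}

\subsection{Jets}

Let $K$, $\Delta$ and $X$ be as in Theorem \ref{main}, with $\dim X=d\geq1$. We apply the previous sections with $k=K$ and $A_r=K[t_1,\dots,t_m]/(t)^{r+1}$, $r\geq1$. Let
\[ \tau:K\lra A_r,\qquad a\longmapsto\sum_I\delta^I(a)\,t^I/I! \]
be the Taylor homomorphism. For a smooth quasi-projective variety $Y$ put $J_r(Y)=J(Y\otimes_{K,\tau}A_r)$. Base change of points gives $\nabla_r:Y(K)\to J_r(Y)(K)$. If $Y$ is a group, then so is $J_r(Y)$, and $\nabla_r$ is a homomorphism. The Kolchin closed subsets of $Y(K)$ are the preimages under the $\nabla_r$ of Zariski closed sets.

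We use three standard facts \cite{Ko,McG}.
\begin{itemize}
\item[(1)] The Kolchin topology is noetherian.
\item[(2)] Definable sets are Kolchin constructible, and definable maps are piecewise given by rational functions of the coordinates and their derivatives.
\item[(3)] No non-zero differential polynomial vanishes on all of $K^n$.
\end{itemize}
By (3) and \'etale coordinates, $\nabla_r$ has Zariski dense image when $Y$ is smooth and irreducible.

Put $\sX_r=X\otimes_{K,\tau}A_r$ and $G_r=\Alb(\sX_r)$, with base point $\nabla_rx_0$. Pencils on $X$ give pencils on $\sX_r$ by base change. So $\alb\circ\nabla_r$ induces a $\Delta$-regular homomorphism
\[ u_r:\CH_0(X)^0\lra G_r(K). \]
Reduction gives homomorphisms $G_{r+1}\to G_r$ compatible with the $u_r$.

Let $\varphi:\CH_0(X)^0\to H(K)$ be $\Delta$-regular. By (2) and the density of jets, there are an integer $r$, a dense open $J'\subset J_r(U)$ and a morphism $\psi:J'\to H$ with
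\[ \varphi([x]-[x_0])=\psi(\nabla_rx)\qquad\text{whenever }\nabla_rx\in J'. \]
We then say that $\varphi$ has \emph{order at most $r$}.

\begin{proposition}\label{order}
If $\varphi$ has order at most $r$, then $\varphi=h\circ u_r$ for a homomorphism of algebraic groups $h:G_r\to H$.
\end{proposition}

\begin{proof}
The space $S_\bn$ for $\sX_r$ is the jet space of the space $S_\bn$ for $X$, and $\VV(\nabla_rs)=\nabla_r\VV(s)$. By Lemma \ref{moving}(a) for $X$, the rational map $s\mapsto\sum_{x\in\VV(s)}\psi(x)$ is constant on a Zariski dense set of jets. So it is constant, and Theorem \ref{universal} gives $\psi=h\circ\alb$ up to translation.

Hence $\varphi$ and $h\circ u_r$ agree on the cycles of degree 0 supported in $\nabla_r^{-1}J'$. These cycles generate $\CH_0(X)^0$. Indeed, for $x\in U(K)$ the jets of the equations vanishing at $x$ are dense among the equations vanishing at $\nabla_rx$. By Lemma \ref{moving} we can therefore write $[x]=\VV(s')-(\VV(s)-[x])$ in $\CH_0(X)$, with both terms supported in $\nabla_r^{-1}J'$.
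\end{proof}

For $H=\Ga$ this lists all the analogues of Manin's maps for 0-cycles.

\begin{corollary}\label{characters}
The $\Delta$-regular homomorphisms $\CH_0(X)^0\to K$ are exactly the maps $\sum n_i[x_i]\mapsto\sum n_i\,g(\nabla_rx_i)$, where $r\geq1$ and $g$ is a regular function on $J_r(U)$ with $\dd g\in\ZZ(\sX_r)$.
\end{corollary}

\subsection{Existence}

\begin{lemma}\label{uniform}
Put $N=\dim_K\HH^d(X,\Omega^{d-1}_{\sX_1}\otimes\sO_X)$. For every $r\geq1$ the sum map $J_r(U)^N\to G_r$ is dominant.
\end{lemma}

\begin{proof}
The sheaf $\Omega^1_{\sX_r}\otimes\sO_X$ does not depend on $r\geq1$. By right exactness, the $A_r$-module $M=\HH^d(\sX_r,\Omega^{d-1})$ thus has $\dim M/\fm M=N$. The transpose of $\eta\mapsto[\eta]_x$ is an $A_r$-linear map $T_xJ_r(U)\to M$. By Lemma \ref{inj} the images of these maps span $M$. By Nakayama's lemma the images for $N$ suitable points already span $M$. The composite with $M\to\Lie G_r$ is the differential of $\alb$. So the sum map has surjective differential at some point.
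\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma_r$ be the image of $u_r$. Let $\Sigma_r\subset\Gamma_r$ be the image of the set of cycles $[x_1]+\dots+[x_N]-N[x_0]$. By Lemma \ref{uniform} and the density of jets, $\Sigma_r$ is Zariski dense in $G_r$.

We claim that $\Sigma_r$ is Kolchin dense in $\Gamma_r$. Let $Y\subset J_n(G_r)$ be a Zariski closed set containing $\nabla_n\Sigma_r$. The homomorphism $\nabla_n\circ u_r$ is $\Delta$-regular, so by Proposition \ref{order} it equals $h\circ u_{r'}$ for some $r'$ and $h$. Then $h^{-1}Y$ contains $\Sigma_{r'}$, hence all of $G_{r'}$. So $Y$ contains $\nabla_n\Gamma_r$, which proves the claim.

The Kolchin closure $\overline\Gamma_r$ is a group. By (2), $\Sigma_r$ contains a dense open subset of it. For $g\in\overline\Gamma_r$ the sets $\Sigma_r$ and $g-\Sigma_r$ therefore meet. We obtain
\begin{equation}\label{sum}
\overline\Gamma_r=\Sigma_r+\Sigma_r=\Gamma_r.
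\end{equation}

For $y\in U(K)^{2N}$ put $z(y)=\sum[y_i]-2N[x_0]$. The sets $Y_r=\{y\mid u_r(z(y))=0\}$ are Kolchin closed and decreasing. By (1) they are constant for $r\geq r_0$, for some $r_0$. Let $z\in\ker u_{r_0}$ and $r\geq r_0$. By \eqref{sum} there is $y$ with $u_r(z)=u_r(z(y))$. Then $y\in Y_{r_0}=Y_r$, so $u_r(z)=0$. Thus $\Gamma_r\to\Gamma_{r_0}$ is a definable bijection for all $r\geq r_0$.

Put $\Alb^\Delta(X)=\Gamma_{r_0}$ and $\alb^\Delta=u_{r_0}$. The universal property follows from Proposition \ref{order}, and the factorization is unique because $\alb^\Delta$ is surjective. The remaining assertions are contained in \eqref{sum}.
\end{proof}

\subsection{Computation}

\begin{proof}[Proof of Theorem \ref{smooth}]
(a) The homomorphism $\nabla_r\circ\alb_X$ has order at most $r$, so it defines $h:G_r\to J_r(\Alb X)$. For large $n$ the sum map $X^n\to\Alb(X)$ is smooth on a dense open set. Its jet map is then dominant, so $h$ is surjective. By Proposition \ref{bound} the kernel of $h$ is finite, and by Proposition \ref{dual} it lies in a vector group. Hence $h$ is an isomorphism, and $\ker u_r=\ker\alb_X$ for all $r$.

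(b) Let $P$ be the product in the statement, and let $\mu=(\alb,\mu_2,\dots,\mu_m)$, extended linearly to cycles of degree 0. Since $\tau$ is the identity on $k_0$, we have $\sX_r=X\times\Spec A_r$, and Proposition \ref{product} computes $G_r$. Taylor expansion turns $\delta_i$ into $\partial/\partial t_i$. It therefore gives injective homomorphisms $\tau_r:P\to G_r(K)$ with $u_r=\tau_r\circ\mu$. So $\mu$ factors through $\CH_0(X)^0$ and has the same kernel as every $u_r$.

The image of $\mu$ is $\tau_r^{-1}\Gamma_r$, which is Kolchin closed. A form in $\Omega^p_{A_r}$ determines its coefficients up to order $r-1$. Hence every Kolchin closed subset of $P$ has the form $\tau_r^{-1}Y$ for some $r$ and some Zariski closed $Y\subset G_r$. If this subset contains the image of $\mu$, then $Y$ contains the Zariski dense set $\Gamma_r$, so $Y=G_r$. Thus $\mu$ is surjective.
\end{proof}

The following examples show that (b) needs $X$ to be constant and that (a) needs $X$ to be smooth.

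\begin{example}
Let $X$ be a smooth surface. Suppose that cup product with the $m$ Kodaira--Spencer classes,
\[ \HH^1(X,\Omega^1_{X/K})\lra\HH^2(X,\sO)^m, \]
is surjective. By \cite[Th\'eor\`eme 5.5]{De} this map is the reduction of the connecting map $\HH^1(\Omega^1_{\sX_r/A_r})\to\Omega^1_{A_r}\otimes\HH^2(\sO_{\sX_r})$, which is then surjective too. So $F^2=0$ in the proof of Proposition \ref{bound}, and $\Alb^\Delta(X)=\Alb(X)(K)$ as in (a). In particular, on a K3 surface with linearly independent Kodaira--Spencer classes every $\Delta$-regular homomorphism is zero.
\end{example}

\begin{example}
Let $m=1$ and let $X$ be the square of a constant cuspidal cubic, so that $U=\Aff^2$ with coordinates $x,y$. The sheaf $\omega_X$ is generated by $\dd x\wedge\dd y$. The vector fields on $X$ are spanned by $\partial_x,x\partial_x,\partial_y,y\partial_y$. Hence $\Hom(\Omega^1_X,\omega_X)$ has the basis $\dd y,x\,\dd y,\dd x,y\,\dd x$, and the Albanese map is $(x,y,xy):U\to\Ga^3$.

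For $\lambda\in(\Omega^1_{A_1})^\vee$ the function $\lambda(x\,\dd_Ay)$ on $J_1(U)$ has the differential
\[ v\longmapsto\lambda(v_1\,\dd_Ay-v_2\,\dd_Ax)+(\lambda\circ\dd_A)(xv_2). \]
The two terms come from the global sections $\dd x\wedge\dd y$ and $x\,\dd y$, so this form lies in $\ZZ(\sX_1)$. By Corollary \ref{characters}, $(x,y)\mapsto x\,\delta y$ is an invariant of rational equivalence. The cycle $(a,b)-(a,0)-(0,b)+(0,0)$ has Albanese image $(0,0,ab)$, which is symmetric in $a$ and $b$, while its invariant $a\,\delta b$ is not. Thus $\Alb^\Delta(X)$ is strictly larger than $\Alb(X)(K)$.
\end{example}

\end{document}
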